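\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\CUT}{\mathrm{CUT}}
\newcommand{\GAP}{\mathrm{GAP}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{Hypermetric and gap inequalities: complexity, curvature and facets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite metric space is hypermetric if $\sum_{i<j} b_i b_j d_{ij} \leq 0$ for all integers $b_i$ with sum $1$.
The gap inequalities of Laurent and Poljak are a common extension of these inequalities and those of negative type.
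In this paper we prove that deciding hypermetricity is co-NP-complete, even for metrics of strict $1$-negative type
that are arbitrarily close to tree metrics. This answers a question left open by Avis and Grishukhin in 1993.
Deciding whether all gap inequalities hold is shown to be $\Pi_2^p$-complete. The method is to split the slack of
an inequality into squares, one for each edge of a tree or each cut in a given list, and to use these squares to
absorb a perturbation.

We also show that the gap inequalities on $n \geq 20$ points do not define a polytope, and that every integer
$g \geq 2$ is the gap of a facet of some cut polytope. The last result disproves a conjecture of Laurent and Poljak.
\end{abstract}

\section{Introduction and Synopsis}

The use of quadratic inequalities to recognize geometric structure in a table of distances goes back to Menger and
Schoenberg, who characterized the subsets of Hilbert space in this way \cite{S}. The corresponding question for $L_1$
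is harder: deciding whether a finite metric space embeds isometrically in $L_1$ is NP-complete \cite{AD}. Much effort
has therefore gone into explicit necessary conditions. The best known are the hypermetric inequalities of Deza \cite{D}
and Kelly \cite{K}.

These inequalities belong to two subjects. In the geometry of numbers they express the emptiness of a sphere in a lattice,
and so describe Delaunay polytopes. In combinatorial optimization they supply many facets of the cut polytope, and are used
as cutting planes for the max-cut problem. The monograph of Deza and Laurent \cite{DL} treats both.

Laurent and Poljak \cite{LP} placed the hypermetric and negative type inequalities in one family. For $b \in \Z^n$ let
$\sigma(b) = \sum_i b_i$ and $\gamma(b) = \min\{|b \cdot x| : x \in \{\pm 1\}^n\}$. The \textit{gap inequality} of $b$ is
\begin{equation}\label{ONE}
\frac{\gamma(b)^2}{4} + \sum_{1 \leq i<j \leq n} d_{ij}\, b_i b_j \ \leq\ \frac{\sigma(b)^2}{4}.
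\end{equation}
The solutions $d$ of all these inequalities form a convex body $\GAP_n$ containing the cut polytope $\CUT_n$.
Three basic questions about this family are recorded in \cite{AG,LP,DL,A,GKL} and, as far as we know, have remained open.
\begin{enumerate}
\item[(1)] How hard is it to test the hypermetric inequalities, or the gap inequalities?
\item[(2)] Is $\GAP_n$ a polytope?
\item[(3)] If $b$ has coprime entries and (\ref{ONE}) defines a facet of $\CUT_n$, must $\gamma(b) = 1$?
Laurent and Poljak conjectured that it must.
\end{enumerate}

The closest earlier results are the following. Avis and Grishukhin \cite{AG} showed that hypermetricity is in co-NP, and that
the problem becomes co-NP-complete when a bound on $\sum_i |b_i|$ is made part of the input. Deza, Grishukhin and Laurent
\cite{DGL} showed that the hypermetric inequalities define a polyhedral cone. Galli, Kaparis and Letchford \cite{GKL} gave a
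doubly exponential algorithm for testing the gap inequalities, and showed that those of gap $1$ cannot imply the others unless
NP $=$ co-NP.

In this paper we answer all three questions. Hypermetricity is co-NP-complete (Corollary \ref{HYP}) and membership of
$\GAP_n$ is $\Pi_2^p$-complete (Theorem \ref{PITWO}). The body $\GAP_n$ is not a polytope for any $n \geq 20$
(Corollary \ref{NOTPOLY}). Every integer $g \geq 2$ occurs as the gap of a facet (Theorem \ref{FACET}).

Our starting point is the work of Doust and Weston \cite{DW} on metric trees. They showed that the slack in a negative type
inequality on a tree is a weighted sum of squares, one for each edge. They minimized this sum and obtained the harmonic expression
\begin{equation}\label{HARMONIC}
\Gamma_T = \Bigl\{ \sum_{e} |e|^{-1} \Bigr\}^{-1}.
\end{equation}
They then used the positivity of $\Gamma_T$ to absorb a small change in the metric. See \cite[Theorem 3.6, Corollary 4.13 and
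Theorem 5.1]{DW}. We carry out the same three steps for (\ref{ONE}). The new feature is that the slack can now vanish, and on a
tree it vanishes at exponentially many integer vectors $b$. A perturbation is absorbed everywhere else, so its sign at those
vectors decides the outcome. This is the source of the hardness results. An expression of the form (\ref{HARMONIC}) then appears
in the boundary of $\GAP_{20}$, and since it is not piecewise linear, the boundary is curved.

Section 2 contains the definitions and a lemma for producing vectors with a prescribed gap. Section 3 gives the sum of squares
formula and the absorption theorem (Theorem \ref{ABSORB}), which is our main tool. Section 4 answers question (1).
Section 5 answers questions (2) and (3); the answer to (3) rests on a separate lattice construction. Throughout, $V$ is a set of
$n$ points, $\one$ is an all ones vector, $1_S$ is the indicator of a set $S$, and $b(S) = \sum_{i \in S} b_i$.

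\section{Preliminaries on Hypermetric and Gap Inequalities}

By a \textit{distance} on $V$ we mean any real function $d$ on the unordered pairs of distinct points. We put
\[
Q_d(b) = \sum_{i<j} d_{ij}\, b_i b_j \qquad (b \in \R^V).
\]
A quadratic form on $\R^V$ is of the form $Q_d$ exactly when it vanishes at every coordinate vector, and $d$ is then unique.
A \textit{sign vector} is an element of $\{\pm 1\}^V$. The definitions of $\sigma(b)$ and $\gamma(b)$ make sense for all real $b$.

\begin{defn}
Let $d$ be a distance on $V$.
\begin{enumerate}
\item[(a)] $d$ has \textit{strict $1$-negative type} if $Q_d(b) < 0$ whenever $b \neq 0$ and $\sigma(b) = 0$.
\item[(b)] $d$ is \textit{hypermetric} if $Q_d(b) \leq 0$ whenever $b \in \Z^V$ and $\sigma(b) = 1$. Such an inequality is
\textit{pure} if all entries of $b$ lie in $\{0, \pm 1\}$.
\item[(c)] The \textit{slack} of $d$ at $b$ is $\Delta_d(b) = \sigma(b)^2 - \gamma(b)^2 - 4Q_d(b)$. The \textit{gap body}
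$\GAP_n$ is the set of all $d$ with $\Delta_d(b) \geq 0$ for every $b \in \Z^V$.
\end{enumerate}
\end{defn}

\begin{rem}\label{REAL}
The function $\Delta_d$ is continuous and homogeneous of degree two. So if $d \in \GAP_n$, then $\Delta_d(b) \geq 0$ for all
real $b$. If $b$ is integral with $\sigma(b) = 1$, then every $b \cdot x$ is odd and $\gamma(b) = 1$. Hence the hypermetric
inequalities are gap inequalities, and every positive multiple of a point of $\GAP_n$ is hypermetric.
\end{rem}

\begin{defn}
For $S \subseteq V$ let $x_S = \one - 2 \cdot 1_S$. The \textit{cut} $\delta_S$ is the distance that equals $1$ on pairs
separated by $S$ and $0$ on all other pairs. The \textit{cut polytope} $\CUT_n$ is the convex hull of the cuts.
\end{defn}

The cut polytope is full dimensional \cite{DL}. The identity
\begin{equation}\label{CUTFORM}
4Q_{\delta_S}(b) = 4\,b(S)\,b(V \setminus S) = \sigma(b)^2 - (b \cdot x_S)^2
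\end{equation}
shows that $\CUT_n \subseteq \GAP_n$, and that $\delta_S$ satisfies (\ref{ONE}) with equality exactly when
$|b \cdot x_S| = \gamma(b)$.

Computing $\gamma(b)$ is hard in general. The next lemma lets us ignore all sign vectors outside a chosen subspace.

\begin{lem}\label{EXTEND}
Let $U$ be a subspace of $\R^V$ containing $\one$, and let $\psi$ be a linear functional on $U$. Then there is a vector
$b \in \R^V$ such that $b \cdot x = \psi(x)$ for all $x \in U$, and
\[
\gamma(b) = \min \{ |\psi(x)| : x \in U \cap \{\pm 1\}^V \}.
\]
\end{lem}

\begin{proof}
Let $b_0$ represent any extension of $\psi$. Each sign vector outside $U$ is orthogonal to only a proper subspace of $U^{\perp}$,
so some $v \in U^{\perp}$ is orthogonal to none of them. Take $b = b_0 + Lv$ with $L$ large.
\end{proof}

\section{Determining the Slack of a Perturbed Sum of Cuts}

We begin with the sum of squares formula. When there is no risk of confusion we abbreviate $\sigma(b)$ and $\gamma(b)$ to
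$\sigma$ and $\gamma$.

\begin{thm}\label{FORMULA}
Let $d = \sum_{e=1}^m \lambda_e \delta_{S_e} + P$, where the $\lambda_e$ are real and $P$ is a distance. Then
\[
\Delta_d(b) = \Bigl( 1 - \sum_{e} \lambda_e \Bigr)(\sigma^2 - \gamma^2)
+ \sum_{e} \lambda_e \bigl( (b \cdot x_{S_e})^2 - \gamma^2 \bigr) - 4Q_P(b).
\]
\end{thm}

\begin{proof}
Apply (\ref{CUTFORM}) to each cut and collect terms.
\end{proof}

\begin{rem}\label{TREE}
Let $T$ be a tree on $V$ with root $r$, and for each edge $e$ let $S_e$ be the set of vertices that $e$ separates from $r$.
The path metric of $T$ is $d_T = \sum_e |e|\, \delta_{S_e}$, so
\begin{equation}\label{EDGES}
Q_{d_T}(b) = -\sum_e |e|\, b(S_e) \bigl( b(S_e) - \sigma \bigr).
\end{equation}
For $\sigma = 0$ this is the formula of \cite[Theorem 3.6]{DW}. For $\sigma = 1$ it vanishes whenever every $b(S_e)$ is $0$ or $1$.
\end{rem}

\begin{notation}
If $q$ is a quadratic form, $\|q\|$ denotes the sum of the absolute values of its coefficients as a polynomial.
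\end{notation}

The differences $(b \cdot x_{S_e})^2 - \gamma^2$ in Theorem \ref{FORMULA} are non negative. They control the error made in rounding
each $b \cdot x_{S_e}$ to $\pm \gamma$.

\begin{lem}\label{ROUND}
Let $q$ be a quadratic form in variables $y_e$. Suppose that $\ve_e \in \{\pm 1\}$ and $\ve_e y_e \geq \gamma \geq 0$ for all $e$. Then
\[
q(y) \leq \gamma^2 q(\ve) + \|q\| \sum_e (y_e^2 - \gamma^2).
\]
\end{lem}

\begin{proof}
For any two indices $e, e'$, equal or not,
\[
|y_e y_{e'} - \gamma^2 \ve_e \ve_{e'}| = |y_e||y_{e'}| - \gamma^2 \leq \max_i\, (y_i^2 - \gamma^2) \leq \sum_i (y_i^2 - \gamma^2).
\]
Multiply by the absolute values of the coefficients of $q$ and add.
\end{proof}

\begin{defn}
A \textit{cut system} on $V$ consists of a point $r \in V$ and subsets $S_1, \ldots, S_m$ of $V \setminus \{r\}$ with linearly
independent indicators.
\begin{enumerate}
\item[(a)] A set $S$ is \textit{spanned} if $1_S = \sum_e c_e 1_{S_e}$ for some real numbers $c_e$. In that case we write
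$u(S) = \sum_e c_e u_e$ for $u \in \R^m$.
\item[(b)] A vector $u \in \{0,1\}^m$ is \textit{clear} if $u(S) \notin (0,1)$ for every spanned set $S$.
\item[(c)] A quadratic form $f$ on $\R^m$ is \textit{compatible} if $f(1_{S_1}(v), \ldots, 1_{S_m}(v)) = 0$ for every $v \in V$.
In that case $P_f$ denotes the distance with $Q_{P_f}(b) = f(b(S_1), \ldots, b(S_m))$.
\end{enumerate}
\end{defn}

\begin{thm}\label{ABSORB}
Let $f$ be compatible with a cut system $S_1, \ldots, S_m$, and let $W \geq 0$. Assume that whenever $u \in \{0,1\}^m$ is not clear
and $f(u) > 0$, there is a spanned set $S$ with $u(S) = \frac12$ and $\sum_e |c_e| \leq W$. Let $M > 0$ satisfy
$M \geq 8\|f\|(1+2W)^2$, and put
\[
d = \frac{1}{(m+1)M} \Bigl( M \sum_{e=1}^m \delta_{S_e} + P_f \Bigr).
\]
Then $d \in \GAP_n$ if and only if $f(u) \leq 0$ for every clear $u$.
\end{thm}

\begin{proof}
Given $b \in \R^V$, let $y_0 = \sigma$ and $y_e = b \cdot x_{S_e} = \sigma - 2b(S_e)$ for $1 \leq e \leq m$. Put
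$D = \sum_{e=0}^m (y_e^2 - \gamma^2)$. By Theorem \ref{FORMULA},
\begin{equation}\label{SLACK}
(m+1)\,\Delta_d(b) = D - \frac{4}{M}\, f(b(S_1), \ldots, b(S_m)).
\end{equation}

Suppose that $u$ is clear and $f(u) > 0$. Let $U$ be the span of $\one, 1_{S_1}, \ldots, 1_{S_m}$. These vectors are independent,
so we may define $\psi$ on $U$ by $\psi(\one) = 1$ and $\psi(1_{S_e}) = u_e$. Evaluating at $r$ shows that the sign vectors in $U$ are
the vectors $\pm x_S$ with $S$ spanned. For these, $|\psi(x_S)| = |1 - 2u(S)| \geq 1$, with equality for $S = \emptyset$.
Lemma \ref{EXTEND} gives a vector $b$ with $\sigma = \gamma = 1$ and $b(S_e) = u_e$. For this vector $D = 0$, so $\Delta_d(b) < 0$.
By Remark \ref{REAL}, $d \notin \GAP_n$.

Conversely, suppose that $f \leq 0$ at all clear vectors, and let $b \in \R^V$. Replacing $b$ by $-b$ if necessary, we may assume
$\sigma \geq 0$. Choose signs $\ve_e$ with $\ve_e y_e = |y_e|$ and $\ve_0 = 1$, and put $u_e = (1 - \ve_e)/2$ for $1 \leq e \leq m$.
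Since $b(S_e) = (y_0 - y_e)/2$, the number $f(b(S_1), \ldots, b(S_m))$ is a quadratic form $q(y)$ with $\|q\| \leq \|f\|$ and
$q(\ve) = f(u)$. Lemma \ref{ROUND} gives
\[
q(y) \leq \gamma^2 f(u) + \|f\| D.
\]
If $f(u) \leq 0$, it follows that $q(y) \leq MD/4$.

If $f(u) > 0$, then $u$ is not clear, and we take a set $S$ as in the hypothesis. For each $e$ we have
$|y_e - \gamma \ve_e| = |y_e| - \gamma \leq \sqrt{D}$. Hence $|\sigma - \gamma| \leq \sqrt{D}$ and
$|b(S_e) - \gamma u_e| \leq \sqrt{D}$. As $u(S) = \frac12$,
\[
\gamma \leq |\sigma - 2b(S)| = \Bigl| (\sigma - \gamma) - 2\sum_e c_e \bigl( b(S_e) - \gamma u_e \bigr) \Bigr| \leq (1+2W)\sqrt{D}.
\]
Since $f(u) \leq \|f\|$, we obtain $q(y) \leq 2\|f\|(1+2W)^2 D \leq MD/4$ in this case too. So $\Delta_d(b) \geq 0$ by (\ref{SLACK}).
\end{proof}

\section{Determining the Complexity of Hypermetric and Gap Inequalities}

We first apply Theorem \ref{ABSORB} to a tree. Every vector $u \in \{0,1\}^m$ is then clear, and the question is only whether $f$
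takes a positive value on the discrete cube.

\begin{defn}\label{SPIDER}
Let $G$ be a graph with $N$ vertices, edge set $E$ and independence number $\alpha(G)$. Let $k$ be an integer with $1 \leq k \leq N$.
Let $T$ be the tree with root $r$, a path $r, i^{\circ}, i$ for each vertex $i$ of $G$, and one further path $r, a, a'$. All edges of
$T$ have length $1$, and $T$ has $n = 2N+3$ vertices. Define a distance $P$ on the vertices of $T$ by
\[
Q_P(b) = k\, b_a b_{a'} - b_a \sum_{i \in G} b_i - \sum_{ij \in E} b_i b_j.
\]
\end{defn}

\begin{thm}\label{MAIN}
In the setting of Definition \ref{SPIDER}, let $M \geq 40N^2$ be an integer and put $d = M d_T + P$. Then:
\begin{enumerate}
\item[(a)] $d$ is an integer valued metric of strict $1$-negative type, and $|d - Md_T| \leq N$.
\item[(b)] If $\alpha(G) \leq k$, then $d/(nM) \in \GAP_n$. In particular, $d$ is hypermetric.
\item[(c)] If $\alpha(G) > k$, then $d$ violates a pure hypermetric inequality.
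\end{enumerate}
\end{thm}

\begin{proof}
The sets $S_e$ of Remark \ref{TREE} are $\{i\}$, $\{i, i^{\circ}\}$, $\{a'\}$ and $\{a, a'\}$. They form a cut system with $m = n-1$.
Every subset of $V \setminus \{r\}$ is spanned with integer coefficients, so every $u \in \{0,1\}^m$ is clear and we may take $W = 0$.
Each of $b_i$ and $b_{a'}$ is one of the numbers $b(S_e)$, and $b_a$ is the difference of two of them. So $P = P_f$ for a compatible
form $f$ with $\|f\| \leq 2k + 2N + |E| \leq 5N^2$.

Suppose that every $b(S_e)$ is $0$ or $1$. Let $I = \{ i \in G : b_i = 1 \}$, and let $e(I)$ be the number of edges of $G$ within $I$.
There are three cases.
\begin{itemize}
\item If $b_a = 0$, then $Q_P(b) = -e(I) \leq 0$.
\item If $b_a = 1$, then $b_{a'} = 0$ and $Q_P(b) = -|I| - e(I) \leq 0$.
\item If $b_a = -1$, then $b_{a'} = 1$ and $Q_P(b) = |I| - e(I) - k$.
\end{itemize}
Deleting one end of each edge within $I$ leaves an independent set, so $|I| - e(I) \leq \alpha(G)$. Part (b) now follows from
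Theorem \ref{ABSORB} and Remark \ref{REAL}.

For (c), let $I$ be an independent set of size $k+1$. Let $b$ equal $1$ on $I \cup \{a', r\}$, equal $-1$ on
$\{ i^{\circ} : i \in I \} \cup \{a\}$, and vanish elsewhere. Then $\sigma(b) = 1$ and every $b(S_e)$ is $0$ or $1$.
By (\ref{EDGES}), $Q_d(b) = Q_P(b) = 1$.

For (a), we have $|P| \leq N < M$, so $d$ is positive. A triangle inequality is the inequality $Q_d(b) \leq 0$ for a vector $b$ whose
non zero entries are $1, 1, -1$. By (\ref{EDGES}), $Q_{d_T}(b)$ is a non positive integer. If it is negative, then
$Q_d(b) \leq -M + 3N < 0$. If it is zero, then every $b(S_e)$ is $0$ or $1$. By the three cases above, $Q_P(b) > 0$ would then force
$b_a$, $b_{a'}$ and at least two further entries to be non zero. So $Q_d(b) \leq 0$, and $d$ is a metric. Finally, if $\sigma(b) = 0$
and $b \neq 0$, then the numbers $b(S_e)$ are not all zero, and (\ref{EDGES}) gives
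\[
Q_d(b) \leq -(M - \|f\|) \sum_e b(S_e)^2 < 0. \qedhere
\]
\end{proof}

\begin{cor}\label{HYP}
\begin{enumerate}
\item[(a)] Deciding whether an integer valued metric is hypermetric is co-NP-complete. For each fixed $\eta > 0$, this remains true for
metrics of strict $1$-negative type with polynomially bounded values that lie between $(1-\eta)d'$ and $(1+\eta)d'$ for a given tree metric $d'$.
\item[(b)] Let $\mathcal{F}$ be any family of inequalities that contains the pure hypermetric inequalities and is implied by the gap
inequalities. Deciding whether a rational distance violates a member of $\mathcal{F}$ is strongly NP-hard.
\end{enumerate}
\end{cor}

\begin{proof}
Hypermetricity is in co-NP by \cite{AG}, and deciding whether $\alpha(G) > k$ is NP-complete \cite{KA}. Apply Theorem \ref{MAIN} with
$M = \max\{40N^2, \lceil N/\eta \rceil\}$ for (a). For (b), take $M = 40N^2$ and use $d/(nM)$.
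\end{proof}

Part (b) covers the hypermetric inequalities, the pure ones alone, and the inequalities of gap $1$. It also covers the rounded positive
semidefinite inequalities $4Q_d(b) \leq \sigma(b)^2 - 1$, where $b$ is integral and $\sigma(b)$ is odd.

The full family of gap inequalities is harder still, because for a general cut system it is difficult to tell whether a vector is clear.
We use the following $\Pi_2^p$-complete problem \cite{ST,W}. Given a formula $\Phi$ in conjunctive normal form with three literals in each clause,
decide whether every truth assignment to the variables $\xi_1, \ldots, \xi_N$ extends to an assignment satisfying $\Phi$. By padding, we may
assume that $N \geq 2$ and that each clause involves three distinct variables.

Let $\CC$ be a family of three element subsets of a set $Z$. A \textit{splitting} is a map $\zeta : Z \to \{0,1\}$ that is constant on no
member of $\CC$. If $\zeta$ is a splitting then so is $1 - \zeta$. The next lemma is the standard passage from satisfiability to
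set splitting, arranged for our purposes.

\begin{lem}\label{SPLIT}
From $\Phi$ one can construct in polynomial time a set $Z$, a non empty family $\CC$, disjoint pairs $\{p_j, \bar p_j\} \subseteq Z$
for $1 \leq j \leq N$, and a set $O$ of $N+2$ further elements of $Z$, such that:
\begin{enumerate}
\item[(a)] No member of $\CC$ contains one of the pairs.
\item[(b)] Every splitting is constant on $O$.
\item[(c)] Identify a truth assignment to $\xi_1, \ldots, \xi_N$ with the set $I_0$ consisting of $p_j$ for each true $\xi_j$ and $\bar p_j$
for each false $\xi_j$. The assignment extends to one satisfying $\Phi$ if and only if some splitting is $0$ on $O$ and $1$ on $I_0$.
\end{enumerate}
\end{lem}

\begin{proof}
To \textit{oppose} two elements $z, z'$, add new elements $z_1, z_2, z_3$, the three triples $\{z, z', z_i\}$, and the triple
$\{z_1, z_2, z_3\}$. Values at $z$ and $z'$ extend to a splitting of these four triples exactly when they differ. To \textit{tie} two elements,
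oppose both of them to one new element. This forces their values to agree.

Take an element $o$, and for each variable of $\Phi$ take two opposed elements representing its literals. For each clause
$l_1 \vee l_2 \vee l_3$ take new opposed elements $w, \bar w$ and add the triples $\{l_1, l_2, w\}$ and $\{\bar w, l_3, o\}$. When $o$ has the
value $0$, these two triples can both be split exactly when some $l_i$ has the value $1$. Let $O$ consist of $o$ and $N+1$ new elements tied to $o$.
Let $p_j$ and $\bar p_j$ be new elements tied to the literals $\xi_j$ and $\neg \xi_j$ respectively. Properties (a), (b) and (c) follow.
\end{proof}

For the upper bound we need short violated inequalities. The argument is of the kind used by Vavasis \cite{V} for quadratic programs.

\begin{lem}\label{SHORT}
If a rational distance $d$ is not in $\GAP_n$, then $\Delta_d(b) < 0$ for some rational $b$ whose bit size is polynomial in that of $d$.
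\end{lem}

\begin{proof}
Let $X$ be the symmetric matrix with $X_{ii} = 1$ and $X_{ij} = 1 - 2d_{ij}$. Then $\Delta_d(b) = b^{T} X b - \gamma(b)^2$. If $X$ is not positive
semidefinite, symmetric Gaussian elimination gives a vector of polynomial size with $b^{T} X b < 0$.

Otherwise, after scaling, there is a vector $b_0$ with $\gamma(b_0) = 1$ and $b_0^{T} X b_0 < 1$. Let $K$ be the polyhedron of all $b$ with
$b \cdot x \geq 1$ for every sign vector $x$ such that $b_0 \cdot x > 0$. Then $b_0 \in K$, $\gamma \geq 1$ on $K$, and $K$ contains no line.
The convex quadratic function $b^{T} X b$ attains its minimum on $K$. By the Karush--Kuhn--Tucker conditions and Carath\'eodory's theorem, there are
sign vectors $x^1, \ldots, x^{\ell}$ among those defining $K$, with $\ell \leq n$, such that the system
\[
b \in K, \qquad b \cdot x^i = 1 \ \ (1 \leq i \leq \ell), \qquad Xb = \sum_i \lambda_i x^i, \qquad \lambda \geq 0
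\]
has a solution $(b, \lambda)$. By convexity, every solution gives a minimizer $b$. The solution set is a polyhedron containing no line, so it has a vertex.
That vertex is determined by $n + \ell$ of the constraints, and has polynomial size by Cramer's rule. It satisfies $b^{T} X b < 1 \leq \gamma(b)^2$.
\end{proof}

\begin{thm}\label{PITWO}
Deciding whether a rational distance on $n$ points lies in $\GAP_n$ is $\Pi_2^p$-complete.
\end{thm}

\begin{proof}
By Lemma \ref{SHORT}, $d \in \GAP_n$ if and only if for every $b$ of polynomial size there is a sign vector $x$ with
$(b \cdot x)^2 \leq b^{T} X b$. So the problem is in $\Pi_2^p$.

For hardness, apply Lemma \ref{SPLIT} to $\Phi$. Let $V$ be the disjoint union of $\{r, a, a'\}$, $Z$ and $\CC$. Consider the sets
\[
S_z = \{z\} \cup \{ C \in \CC : z \in C \} \ \ (z \in Z), \qquad S_* = Z \cup \CC, \qquad S' = \{a, a'\}, \qquad S'' = \{a'\}.
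\]
Since $\sum_z 1_{S_z} - 1_{S_*} = 2 \cdot 1_{\CC} \neq 0$, they form a cut system, with $m = |Z| + 3$. Denote the corresponding coordinates of
$u \in \R^m$ by $u_z, u_*, u', u''$. Let $Z_1$ be the union of $O$ and the $N$ pairs, and define
\[
f(u) = (u'' - u') \Bigl( u_* + \sum_{z \in Z_1} u_z - (2N+2)u'' \Bigr) - 2\sum_{j=1}^N u_{p_j} u_{\bar p_j} - u'' \sum_{z \in Z \setminus Z_1} u_z.
\]
This form is compatible. At points of $\{r\} \cup Z \cup \CC$ we have $u' = u'' = 0$, and the middle sum vanishes by Lemma \ref{SPLIT}(a).
At $a$ only $u'$ is non zero. At $a'$ only $u'$ and $u''$ are non zero, and they are equal.

Let $u \in \{0,1\}^m$. Then $f(u) \leq 0$ unless $u'' = 1$ and $u' = 0$, and in that case
\[
f(u) = u_* + \sum_{z \in O} u_z + \sum_{j=1}^N (u_{p_j} - u_{\bar p_j})^2 - \sum_{z \in Z \setminus Z_1} u_z - (2N+2) \leq 1.
\]
Hence $f(u) > 0$ if and only if $u'' = u_* = 1$, $u' = 0$, and the set $I = \{ z : u_z = 1 \}$ equals $O \cup I_0$ for a truth assignment $I_0$.
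Fix such a vector $u$, and note that $|I| = 2N+2$. We determine when $u$ is clear.

Every function in the span of the cut system can be written as
\[
\sum_{z \in Z} \Bigl( \zeta_z - \frac{t}{2} \Bigr) 1_{S_z} + \frac{t}{2}\, 1_{S_*} + c' 1_{S'} + c'' 1_{S''}.
\]
It takes the value $\zeta_z$ at $z$, the value $\zeta(C) - t$ at $C$, the value $c'$ at $a$, and the value $c' + c''$ at $a'$. If it is the indicator
of a set $S$, then $\zeta \in \{0,1\}^Z$, $t \in \{-1, 0, 1, 2, 3\}$ and $c'' \in \{-1, 0, 1\}$. Moreover
\[
u(S) = \zeta(I) - t\bigl(N + \tfrac12\bigr) + c''.
\]
For even $t$ this is an integer. For $t = -1$ it is at least $N - \frac12 > 1$, and for $t = 3$ it is at most $\frac32 - N < 0$.

There remains $t = 1$. The values at the points of $\CC$ then lie in $\{0,1\}$ exactly when $\zeta$ is a splitting, and all three values of $c''$ can occur.
We have $u(S) \in (0,1)$ exactly when $\zeta(I) + c'' = N+1$. In that case $u(S) = \frac12$ and the absolute values of the coefficients sum to at most $m$.
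So $u$ fails to be clear if and only if some splitting satisfies $N \leq \zeta(I) \leq N+2$. A splitting is constant on $O$. If it is $0$ there, the condition
says that $\zeta = 1$ on $I_0$. If it is $1$ there, the condition says that $\zeta = 0$ on $I_0$, and we may pass to $1 - \zeta$. By Lemma \ref{SPLIT}(c),
$u$ is clear if and only if $I_0$ does not extend to an assignment satisfying $\Phi$.

Theorem \ref{ABSORB} therefore applies with $W = m$. It produces, in polynomial time, a distance that lies in $\GAP_n$ if and only if every assignment extends.
\end{proof}

\section{Applications to the Gap Body and the Cut Polytope}

We now turn to questions (2) and (3). The cuts used in Section 4 were linearly independent. In the next example they satisfy one linear relation.
Minimizing the sum of squares in Theorem \ref{FORMULA} subject to that relation produces a harmonic sum, just as it does for trees in \cite{DW}.

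\begin{example}[Eight cuts on twenty points]\label{TWENTY}
Let $V$ be the disjoint union of $V_1$, $V_2$ and $V_3$, where $V_1$ and $V_2$ are copies of $\{1, \ldots, 5\}$ and $V_3$ is the set of two element subsets of
$\{1, \ldots, 5\}$. For $1 \leq l \leq 5$, let $R_l$ consist of the two copies of $l$ and the four subsets containing $l$. Evaluating on each $V_t$ shows that
\begin{equation}\label{RELATION}
x_{V_1} + x_{V_2} + x_{V_3} = \one, \qquad \sum_{l=1}^5 x_{R_l} = 2x_{V_1} + 2x_{V_2} + 3x_{V_3}.
\end{equation}
Let $U$ be the span of the eight vectors $x_{V_t}$ and $x_{R_l}$. For $s \in \R$ and $p \in \R^5$ put
\[
d(s,p) = s \sum_{t=1}^3 \delta_{V_t} + \sum_{l=1}^5 p_l\, \delta_{R_l}.
\]
\end{example}

\begin{lem}\label{SIGNS}
The space $U$ has dimension $7$. Its only sign vectors are $\pm \one$, $\pm x_{V_t}$ and $\pm x_{R_l}$.
\end{lem}

\begin{proof}
The elements of $U$ are the functions $\sum_t \alpha_t 1_{V_t} + \sum_l \beta_l 1_{R_l}$. Such a function equals $\alpha_t + \beta_l$ at the copy of $l$ in $V_t$
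for $t = 1, 2$, and equals $\alpha_3 + \beta_l + \beta_{l'}$ at $\{l, l'\}$. It vanishes identically only if $\beta$ is constant, and $\alpha$ is then determined.
So $\dim U = 7$.

Suppose that the function is a sign vector. If $\beta$ is constant, the function is constant on each $V_t$, and so is $\pm \one$ or $\pm x_{V_t}$. Otherwise,
looking at $V_1$, we see that $\beta$ takes exactly two values, and they differ by $2$. If both were taken at least twice, the function would take three values on $V_3$.
So one of them is taken at a single index $l$. Each $V_t$ meets both $R_l$ and its complement, so the function is $\pm x_{R_l}$.
\end{proof}

\begin{thm}\label{CURVED}
Let $p \in [\frac{1}{200}, \frac{1}{150}]^5$, and put $\Gamma = \{ \sum_l p_l^{-1} \}^{-1}$ and $\pi = \sum_l p_l$. Then
\[
\max \{ s : d(s,p) \in \GAP_{20} \} = \frac13 + \frac{49\,\Gamma - 9\pi}{24}.
\]
\end{thm}

\begin{proof}
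Write $y_t = b \cdot x_{V_t}$, $h_l = b \cdot x_{R_l}$ and $\kappa = 3s + \pi - 1$. By Theorem \ref{FORMULA}, the slack of $d(s,p)$ at $b$ is
\[
\Delta = s \sum_t (y_t^2 - \gamma^2) + \sum_l p_l (h_l^2 - \gamma^2) - \kappa (\sigma^2 - \gamma^2).
\]
By (\ref{RELATION}), $\sigma = y_1 + y_2 + y_3$ and $\sum_l h_l = 2\sigma + y_3$. The value of $s$ in the statement corresponds to
$\kappa = \kappa_0 := (49\,\Gamma - \pi)/8$. We have $\frac{1}{1000} \leq \Gamma \leq \frac{1}{750}$ and $25\,\Gamma \leq \pi \leq \frac{1}{30}$.
Hence $7\,\Gamma > p_l$ for all $l$, and $0 < \kappa_0 \leq 3\,\Gamma \leq \frac{1}{250}$.

Suppose that $\kappa > \kappa_0$. As $\dim U = 7$, the second identity in (\ref{RELATION}) is the only linear relation among the eight vectors. So there is a functional
on $U$ taking the value $1$ at each $x_{V_t}$ and the value $7\,\Gamma/p_l > 1$ at $x_{R_l}$. By Lemmas \ref{EXTEND} and \ref{SIGNS}, it is represented by a vector $b$ with
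$\gamma = 1$ and $\sigma = 3$. For this vector
\[
\Delta = 49\,\Gamma - \pi - 8\kappa = 8(\kappa_0 - \kappa) < 0.
\]

Now let $\kappa = \kappa_0$, so that $s \geq \frac{29}{90} > 9\kappa$, and let $b$ be arbitrary. If the $y_t$ include both a positive and a negative number, apply
Lemma \ref{ROUND} to $q = (y_1 + y_2 + y_3)^2$. Here $q(\ve) = 1$ and $\|q\| = 9$, so $\sigma^2 - \gamma^2 \leq 9 \sum_t (y_t^2 - \gamma^2)$. Hence $\Delta \geq 0$.

Otherwise we may assume that $y_t \geq \gamma$ for all $t$. Then $\sigma \geq 3\gamma$ and $\sum_l h_l \geq 2\sigma + \gamma$. The Cauchy--Schwarz inequality gives
$\sum_l p_l h_l^2 \geq \Gamma (\sum_l h_l)^2$, and therefore
\[
\Delta \geq \Gamma (2\sigma + \gamma)^2 - \kappa \sigma^2 - (\pi - \kappa) \gamma^2.
\]
Since $\kappa \leq 4\,\Gamma$, the right hand side is non decreasing in $\sigma \geq 0$. At $\sigma = 3\gamma$ it equals $(49\,\Gamma - \pi - 8\kappa)\gamma^2 = 0$.
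\end{proof}

\begin{cor}\label{NOTPOLY}
The body $\GAP_n$ is not a polytope for any $n \geq 20$.
\end{cor}

\begin{proof}
If $\GAP_{20}$ were a polytope, its preimage under the linear map $(s,p) \mapsto d(s,p)$ would be a polyhedron. The maximum in Theorem \ref{CURVED} would then be a
piecewise affine function of $p$. But $\Gamma$ is strictly concave in $p_1$.

To pass from $n$ to $n+1$ points, extend $d$ to $d'$ by adding a twin $v'$ of a point $v$, at distance $0$ from $v$. Given $b'$, let $b$ be obtained by adding the entry at $v'$
to the entry at $v$. Then $Q_{d'}(b') = Q_d(b)$, $\sigma(b') = \sigma(b)$ and $\gamma(b') \leq \gamma(b)$, with equality in the last if $b'_{v'} = 0$. So $d \in \GAP_n$ if and
only if $d' \in \GAP_{n+1}$. Thus $\GAP_n$ is a linear preimage of $\GAP_{n+1}$, and the result follows by induction.
\end{proof}

For question (3), Lemma \ref{EXTEND} is of no use, since the sign vectors attaining the gap of a facet must span the whole space. Instead we arrange that the values of
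$b \cdot x$ index parallel layers of a lattice, and that the layers nearest the origin miss a certain box. The following device is similar to the approximation of lattices used by
Paz and Schnorr \cite{PS}.

\begin{lem}\label{UNIMOD}
Let $B$ be a singular $s \times s$ integer matrix. There is an integer matrix $G$ such that $\det(LB + G) = \pm 1$ for every integer $L$.
\end{lem}

\begin{proof}
Write $B = B_1 D B_2$ in Smith normal form, with $B_1, B_2$ unimodular, $D$ diagonal and $D_{ss} = 0$. Let $C$ be the permutation matrix with ones at $(i, i+1)$ for $i < s$ and at
$(s,1)$. The last row of $LD + C$ is $(1, 0, \ldots, 0)$, and the complementary minor is triangular with ones on its diagonal. Take $G = B_1 C B_2$.
\end{proof}

\begin{thm}\label{FACET}
For every integer $g \geq 2$ there are $n$ and $b \in \Z^n$, with coprime entries and $\gamma(b) = g$, such that the gap inequality of $b$ defines a facet of $\CUT_n$.
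Any vector whose gap inequality defines the same facet is proportional to $b$.
\end{thm}

\begin{proof}
\textit{The construction.} Let $s$ be a power of two with $s - 1 \geq (2g+1)^2$, and let $H$ consist of $s-1$ columns of a Hadamard matrix of order $s$. Then
\[
\|v\|_2 \leq \|Hv\|_{\infty} \leq \|v\|_1 \qquad (v \in \R^{s-1}).
\]
Define an $s \times s$ integer matrix $B$ by $B(z,j) = H(gz - j\one)$ for $z \in \R^{s-1}$ and $j \in \R$. It is singular because $B(\one, g) = 0$. Let $G$ be given by
Lemma \ref{UNIMOD}, and let $K$ be its operator norm on $\ell_{\infty}^s$. Put $A = LB + G$, where $L$ is a large positive integer. Let $w$ be the last row of $A^{-1}$.
Its entries are coprime integers, and $w \cdot A(z,j) = j$.

For $1 \leq t \leq s$, let $m_t$ be whichever of $(4g+1)L$ and $(4g+1)L + 1$ has the same parity as the $t$-th entry of $A(\one, g)$. Let $V$ be the disjoint union of blocks $V_t$ of size $m_t$,
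and let $b$ equal $w_t$ on $V_t$. For a sign vector $x$ put $c(x) = (x(V_1), \ldots, x(V_s))$, so that $b \cdot x = w \cdot c(x)$. The possible values of $c(x)$ are exactly the integer
vectors $c$ with $|c_t| \leq m_t$ and $c_t \equiv m_t \pmod 2$ for all $t$.

\smallskip
\textit{The gap.} Given $x$, write $c(x) = A(z,j)$, so that $b \cdot x = j$. Since $A$ is unimodular, $(z,j)$ is integral and congruent to $(\one, g)$ modulo $2$. Suppose that $|j| < g$.
Then $|j| \leq g-2$, and every entry of $v = gz - j\one$ satisfies $|v_i| \geq |z_i| + 1 \geq 2$. Hence $\|v\|_2 \geq 4g+2$ and $\|(z,j)\|_{\infty} \leq \|v\|_2$. For large $L$ this gives
\[
\|c(x)\|_{\infty} \geq (L - K)\|v\|_2 \geq (L-K)(4g+2) > (4g+1)L + 1,
\]
which is impossible. So $\gamma(b) \geq g$.

Let $\Omega \subseteq \Z^{s-1}$ consist of $0$, the vectors $\pm e_i$, and the vectors $e_i + e_l$ with $i \neq l$. For $\omega \in \Omega$ put $c^{\omega} = A(\one + 2\omega, g)$.
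Since $B(\one + 2\omega, g) = 2gH\omega$, we have
\begin{equation}\label{INSIDE}
|c^{\omega}_t| \leq 4gL + K(g+3) \leq m_t - 4
\end{equation}
for large $L$. The parities are correct, so $c^{\omega} = c(x)$ for some $x$, and then $b \cdot x = g$. Hence $\gamma(b) = g$.

\smallskip
\textit{The facet.} We use the usual interchange argument. Let $\Theta$ be a symmetric matrix with zero diagonal such that $x^{T} \Theta x$ is constant on the sign vectors with $b \cdot x = g$.
Since $\CUT_n$ is full dimensional and $\delta_S(i,j) = (1 - x_S(i) x_S(j))/2$, it suffices to show that $(\Theta_{ij})_{i<j}$ is a multiple of $(b_i b_j)_{i<j}$.

Fix distinct points $i, i'$ in one block, and let $\omega \in \Omega$. By (\ref{INSIDE}), a sign vector with $c(x) = c^{\omega}$ has at least two entries of each sign in every block. These may be
arranged arbitrarily within the block. Take such an $x$ with $x_i = 1$ and $x_{i'} = -1$. Interchanging these two entries shows that
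\begin{equation}\label{SWAP}
\sum_{l \neq i, i'} (\Theta_{il} - \Theta_{i'l})\, x_l = 0.
\end{equation}
Given two further points $l, l'$ in a common block, we may also take $x_l = 1$ and $x_{l'} = -1$, and interchange those entries in (\ref{SWAP}). It follows that $\Theta_{il} - \Theta_{i'l}$ has a
constant value $\theta_t$ for $l \in V_t \setminus \{i, i'\}$. As $x_i + x_{i'} = 0$, (\ref{SWAP}) becomes $\theta \cdot c^{\omega} = 0$. The vectors $c^{\omega}$ span $\R^s$, so $\theta = 0$.

Consequently, for $i \neq l$, the entry $\Theta_{il}$ depends only on the blocks containing $i$ and $l$. Let $\bar\Theta$ be the resulting $s \times s$ matrix. Then $x^{T} \Theta x$ differs from
$c(x)^{T} \bar\Theta\, c(x)$ by a constant. So the polynomial
\[
\omega \longmapsto A(\one + 2\omega, g)^{T}\, \bar\Theta\, A(\one + 2\omega, g)
\]
is constant on $\Omega$. It has degree at most two, and is therefore constant on $\R^{s-1}$. Thus $c^{T} \bar\Theta c$ is constant on the hyperplane $w \cdot c = g$. By homogeneity,
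$\bar\Theta$ is a multiple of $ww^{T}$, as required.

\smallskip
Finally, if the gap inequality of $\tilde b$ defines the same facet, then $\tilde b_i \tilde b_j = \lambda b_i b_j$ for all $i \neq j$ and some $\lambda > 0$. Since $b$ has at least three non zero entries,
the same identity holds for $i = j$. Hence $\tilde b$ is proportional to $b$.
\end{proof}

\begin{rem}
We have not tried to minimize $n$ in Theorem \ref{FACET}, and the construction makes it large. For $n \leq 6$ every facet of $\CUT_n$ is given by an inequality of gap $1$, so that $\GAP_n = \CUT_n$ \cite{DL}.
Our results do not decide whether $\GAP_n$ is a polytope for $7 \leq n \leq 19$.
\end{rem}

\end{document}
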